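\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{que}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\nor}{\vartriangleleft}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}
\title[Rank and normal rank of $p$-groups]{On $p$-groups whose rank is
  quadratic in their normal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By results of Thompson, MacWilliams and Mann, if the abelian normal
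  subgroups of a finite $p$-group have rank at most $k$, then all its
  abelian subgroups have rank $O(k^2)$. Halasi, Podoski, Pyber and
  Szab\'o asked whether the true bound is $2k$, and posed the same
  question for orders. We show that the true bound is quadratic in
  both cases and for every prime. There are $p$-groups in which every
  abelian normal subgroup has order at most $p^k$, but some elementary
  abelian subgroup has rank $(\frac1{16}-o(1))k^2$. We also lower the
  upper bound to $(\frac18+o(1))k^2$. The proof shows that every group
  of order $p^n$ has an abelian normal subgroup of order at least
  $p^{(2-o(1))\sqrt n}$, where Burnside's classical estimate has
  $\sqrt2$ in place of $2$.
\end{abstract}
\maketitle

%=====================================================================
\section{Introduction}
All groups in this paper are finite. Let $G$ be a $p$-group. We write
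$d(G)$ for the least number of generators of $G$, and
\begin{align*}
  r(G)&=\max\{d(B)\,|\,B\leq G,\ B'=1\},\\
  nr(G)&=\max\{d(A)\,|\,A\nor G,\ A'=1\}
\end{align*}
for its rank and its normal rank. We also put $\ell(G)=\log_p|G|$ and
$\ell(G:H)=\log_p|G:H|$. The constants implied by the $O$-notation are
absolute.

It is an old problem to decide how far the abelian normal subgroups of
$G$ control its other abelian subgroups (see Alperin \cite{alperin}).
Burnside \cite{burnside} showed that if every abelian normal subgroup
has order at most $p^k$, then $\ell(G)\leq k(k+1)/2$. Quadratic bounds
for ranks were obtained by Thompson \cite[III, 12.3]{huppert} for odd
$p$ and by Mann for $p=2$. Their best known form is the following.

\begin{thm}[MacWilliams \cite{macwilliams} for $p>2$; Halasi, Podoski,
  Pyber, Szab\'o \cite{hpps} for $p=2$]\label{thm:known}
  If $G$ is a $p$-group with $nr(G)\leq k$, then
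  $d(H)\leq \frac14k^2+2k$ for all $H\leq G$. In particular,
  $r(G)\leq\frac14k^2+2k$.
\end{thm}

Several facts suggest that much more should be true for $r(G)$.
Alperin and Glauberman \cite{alperin-glauberman} proved that
$r(G)=nr(G)$ if $G$ has class at most $p$, and also if $p$ is odd and
$p>4r(G)-7$. By a later theorem of Glauberman \cite{glauberman-exist},
equality holds whenever $nr(G)<p/2$. In a metabelian $p$-group some
abelian subgroup of maximal order is normal \cite{gillam}. There are
examples, due to Alperin \cite{alperin}, Berkovich \cite{berkovich} and
Glauberman \cite{glauberman-example}, in which no abelian subgroup of
maximal order is normal (see \cite{gong-chen-li} for a recent account).
However, their direct powers only separate the exponents in question
by a constant factor. As far as we know, no group with $r(G)>2nr(G)$
has been found before. Halasi, Podoski, Pyber and Szab\'o raised the
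following problems.

\begin{que}[{\cite[Questions 3.9 and 3.11]{hpps}}]\label{que:main}
  Let $G$ be a $p$-group.
  \begin{enumerate}
  \item Does $nr(G)\leq k$ imply $r(G)\leq 2k$?
  \item If $\ell(A)\leq k$ for all abelian $A\nor G$, does
    $\ell(B)\leq 2k$ follow for all abelian $B\leq G$?
  \end{enumerate}
\end{que}

Our main result says that both answers are negative for every prime,
and that no subquadratic bound holds in either case.

\begin{thm}\label{thm:main}
  Let $p$ be a prime and let $k\geq 6p$ be an integer. Then there is a
  $p$-group $G$ such that
  \begin{enumerate}
  \item every abelian normal subgroup of $G$ has order at most $p^k$,
    so $nr(G)\leq k$;
  \item $G$ has an elementary abelian subgroup of rank at least
    \[
      \max\Big\{\frac{k^2}{96},\
      \Big(1-8\sqrt{p/k}\,\Big)\frac{k^2}{16}\Big\}.
    \]
  \end{enumerate}
\end{thm}

\begin{rem}\label{rem:borders}
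  Our groups have derived length at most $3$, and the bound $k^2/96$
  is achieved by groups of class at most $2p$. So a quadratic gap
  appears as soon as the hypotheses quoted above are relaxed from
  derived length $2$ to $3$, from class $p$ to $2p$, or from normal
  rank below $p/2$ to normal rank $6p$.
\end{rem}

The construction uses the counting method of Ol'shanskii
\cite{olshanskii}, who obtained large groups of class $2$ with only
small abelian subgroups from random alternating maps. We choose the
map at random among those which are equivariant under a cyclic
$p$-group and vanish on a prescribed subspace of about half the
dimension. The point is that enough randomness is left to destroy all
large \emph{invariant} isotropic subspaces.

In the opposite direction, we halve the leading term of the bound for
$r(G)$ in Theorem \ref{thm:known}.

\begin{thm}\label{thm:rank}
  Let $G$ be a $p$-group with $nr(G)\leq k$, where $k\geq2$. Then
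  \[
    r(G)\leq \tfrac18k^2+O(k^{7/4}\log k).
  \]
\end{thm}

The same method applies to orders, where it also halves the leading
term of Burnside's bound.

\begin{thm}\label{thm:order}
  Let $G$ be a $p$-group whose abelian normal subgroups have order at
  most $p^k$, where $k\geq 2$. Then
  \begin{enumerate}
  \item $\ell(G)\leq \frac14k^2+O(k^{7/4}\log k)$;
  \item $\ell(B)\leq \frac18k^2+O(k^{7/4}\log k)$ for every abelian
    subgroup $B$ of $G$.
  \end{enumerate}
\end{thm}

Thus, for each prime, the optimal bounds in both parts of Question
\ref{que:main} lie between $(\frac1{16}-o(1))k^2$ and
$(\frac18+o(1))k^2$. We do not determine the exact constant. Part (1)
of Theorem \ref{thm:order} has the following immediate consequence.

\begin{cor}\label{cor:burnside}
  Every group of order $p^n$ has an abelian normal subgroup of order
  at least $p^{(2-o(1))\sqrt n}$, where $o(1)\to0$ as $n\to\infty$,
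  uniformly in $p$.
\end{cor}

By the examples in \cite{olshanskii}, the constant $2$ cannot be
raised above $\sqrt8$.

A further piece of evidence for a linear bound was given in
\cite[Theorems 1.11 and 1.14]{hpps}. It rests on the fact that an
abelian $p$-subgroup of $GL(n,p)$ has at most $n$ cyclic factors of
order greater than $p$. It is asked in \cite[Question 3.1]{hpps}
whether a bound of the form $O(n)$ survives for abelian sections of
$p$-subgroups. In Section \ref{sec:related} we show that this fails
too, by an almost quadratic margin.

\begin{thm}\label{thm:section}
  For every prime $p$ and every $j\geq2$ there is a constant $C$ such
  that, for all large $n$, some $p$-subgroup of $GL(n,p)$ has a
  quotient $(C_{p^j})^l$ with $l\geq n^2\exp(-C\sqrt{\log n})$.
\end{thm}

%=====================================================================
\section{Proofs}\label{sec:proofs}
For subspaces $X,Y$ of a vector space $T$, let $X\wedge Y$ denote the
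subspace of $\Lambda^2T$ spanned by all $x\wedge y$ with $x\in X$ and
$y\in Y$. The next lemma will count the conditions that an invariant
subspace has to satisfy in order to be isotropic.

\begin{lem}\label{lem:wedge}
  Let $j\geq1$, and let $X_0,\ldots,X_j$ be $r$-dimensional subspaces
  which span an $n$-dimensional space $T$. Then
  \[
    \dim\sum_{i=0}^{j-1}X_i\wedge X_{i+1}\geq \frac{r(n-1)}2.
  \]
\end{lem}
\begin{proof}
  Let $j=1$ and put $\delta=n-r\leq r$. Extend a basis of
  $X_0\cap X_1$ by $\delta$ vectors to a basis of $X_0$, and by
  $\delta$ other vectors to a basis of $X_1$. This gives a basis of
  $T$. The product of two basis vectors lies in $X_0\wedge X_1$ unless
  both belong to the same set of $\delta$ added vectors. Hence
  \[
    \dim X_0\wedge X_1\geq\binom n2-2\binom\delta2
    =\binom r2+r\delta-\binom\delta2
    \geq\binom r2+\frac{r\delta}2=\frac{r(n-1)}2.
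  \]

  For $j>1$, let $T_0=X_0+\ldots+X_{j-1}$, and choose
  $e_1,\ldots,e_\delta\in X_j$ which form a basis of $T$ modulo $T_0$.
  By induction, the first $j-1$ summands span a subspace of
  $\Lambda^2T_0$ of dimension at least $r(n-\delta-1)/2$. As $x$ runs
  over a basis of $X_{j-1}$, the $r\delta$ elements $x\wedge e_i$ of
  the last summand are independent modulo $\Lambda^2T_0$. The claim
  follows.
\end{proof}

We deduce Theorem \ref{thm:main} from the following more precise
statement.

\begin{thm}\label{thm:construction}
  Let $q=p^a$ with $a\geq1$, and let $m\geq0$ and $h,s\geq1$ be
  integers such that $2m+4\leq (h-2)s$. Then there is a group $G$ with
  $\ell(G)=mq+hq+a$ such that
  \begin{enumerate}
  \item $\ell(A)\leq hq+s+a$ for every abelian normal subgroup $A$ of
    $G$;
  \item $G$ has an elementary abelian subgroup of rank
    $m\lfloor q/2\rfloor+hq$.
  \end{enumerate}
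\end{thm}
\begin{proof}
  Let $Q=\ZZ/q\ZZ$ and $U=\FF p^m$. Let $V$ be the space of functions
  $Q\to U$ and let $W$ be the space of functions $Q\to\FF p^h$. A
  cyclic group $\langle\tau\rangle$ of order $q$ acts on both spaces
  by $(\tau f)(x)=f(x+1)$. Given bilinear maps
  $c_x:U\times U\to\FF p^h$ for $x\in Q$, define bilinear maps
  $b:V\times V\to\FF p^h$ and $\beta:V\times V\to W$ by
  \[
    b(f,g)=\sum_{x\in Q}c_x\big(f(x),g(x+1)\big),\qquad
    \beta(f,g)(y)=b(\tau^yf,\tau^yg).
  \]
  The set $N=V\times W$ with the multiplication
  \[
    (f,z)(g,z')=\big(f+g,\ z+z'+\beta(f,g)\big)
  \]
  is a group in which $W$ is central and $N/W\simeq V$. As
  $\beta(\tau f,\tau g)=\tau\beta(f,g)$, the map
  $(f,z)\mapsto(\tau f,\tau z)$ is an automorphism of $N$. Put
  $G=N\rtimes\langle\tau\rangle$.

  Let $V_0\leq V$ consist of the functions supported on
  $I=\{0,2,\ldots,2\lfloor q/2\rfloor-2\}$. Since $I$ and $I+1$ are
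  disjoint in $Q$, the map $\beta$ vanishes on $V_0\times V_0$. So
  $V_0\times W$ is an elementary abelian subgroup, and (2) holds for
  every choice of the maps $c_x$.

  Call a subspace $S\leq V$ \emph{isotropic} if $b(f,g)=b(g,f)$ for
  all $f,g\in S$. If $A\nor G$ is abelian, then the image $S$ of
  $A\cap N$ in $V$ is $\tau$-invariant and isotropic, and
  $\ell(A)\leq hq+\dim S+a$. Since $\tau$ is unipotent, an invariant
  subspace contains invariant subspaces of all smaller dimensions.
  Therefore (1) holds provided that no invariant subspace of dimension
  $s+1$ is isotropic. We show that this happens with positive
  probability when the $c_x$ are chosen independently and uniformly at
  random.

  Let $S$ be an invariant subspace of dimension $s+1$. By invariance,
  the subspace $U_S=\{f(x)\,|\,f\in S\}$ of $U$ does not depend on
  $x\in Q$. We call $r=\dim U_S\geq1$ the \emph{width} of $S$. For
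  $x\in Q$, let $X_x\leq S^*$ consist of the functionals
  $f\mapsto\varphi(f(x))$ with $\varphi\in U^*$. These subspaces have
  dimension $r$, and they span $S^*$. Identify $\Lambda^2S^*$ with the
  space of alternating forms on $S$, so that $\varphi\wedge\psi$ is
  the form $\varphi(f)\psi(g)-\varphi(g)\psi(f)$. The $h$ coordinates
  of $b(f,g)-b(g,f)$, restricted to $S$, are then independent and
  uniformly distributed elements of $\sum_{x\in Q}X_x\wedge X_{x+1}$.
  By Lemma \ref{lem:wedge} this space has dimension at least $rs/2$.
  Hence $S$ is isotropic with probability at most $p^{-hrs/2}$.

  Next we count the invariant subspaces $S$ of dimension $s+1$ and
  width $r$. There are at most $p^{rm}$ choices for $U_S$. Once $U_S$
  is chosen, $S$ is a submodule of the module of all functions
  $Q\to U_S$, which is generated by $r$ elements over
  $\FF p\langle\tau\rangle$. For every quotient $Y$ of this module,
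  the fixed space of $\tau$ on $Y$ has dimension
  $\dim Y/(\tau-1)Y\leq r$. So if we build $S$ along a composition
  series, we have at most $p^r$ choices in each of the $s+1$ steps.
  Altogether there are at most $p^{r(m+s+1)}$ such subspaces.

  By assumption $m+s+1-hs/2\leq-1$. So the probability that some
  invariant subspace of dimension $s+1$ is isotropic is at most
  \[
    \sum_{r=1}^m p^{r(m+s+1-hs/2)}\leq\sum_{r=1}^mp^{-r}<1.\qedhere
  \]
\end{proof}

\begin{example}
  Taking $q=2$, $h=12$, $s=10$ and $m=48$, we get a group of order
  $2^{121}$ with an elementary abelian subgroup of order $2^{72}$, in
  which all abelian normal subgroups have order at most $2^{35}$. This
  group already refutes both parts of Question \ref{que:main}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $q=p^a$, where $a\geq1$ and $6q\leq k$. Put
  \[
    h=\Big\lfloor\frac k{2q}\Big\rfloor,\qquad s=k-hq-a,\qquad
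    m=\Big\lfloor\frac{(h-2)s}2\Big\rfloor-2.
  \]
  Then $h\geq3$ and $s\geq k/2-a\geq 3q-a\geq5$, so $m\geq0$. Theorem
  \ref{thm:construction} gives a group which satisfies (1) and has an
  elementary abelian subgroup of rank
  \begin{equation}\label{eq:R}
    R\geq \frac{(h-2)s}2\Big\lfloor\frac q2\Big\rfloor
    +\Big(h-\frac54\Big)q.
  \end{equation}

  First let $q=p$. We have $\lfloor p/2\rfloor\geq p/3$,
  $s\geq k/2-1$ and $h-2\geq(h+1)/4>k/(8p)$. Thus
  \[
    R\geq\frac{(h-2)pk}{12}+\Big(h-\frac54-\frac{h-2}6\Big)p
    \geq\frac{k^2}{96}.
  \]

  For the other bound we may assume that $k>64p$. Let $q$ be the power
  of $p$ with $\sqrt{k/p}<q\leq\sqrt{kp}$. Then $q>1$ and $6q\leq k$.
  Since $(h-2)q\geq k/2-3q$ and $2a\leq q$, we obtain from
  \eqref{eq:R} that
  \[
    R\geq\frac{k^2}{16}\Big(1-\frac{6q}k\Big)\Big(1-\frac qk\Big)
    \Big(1-\frac1q\Big)\geq\frac{k^2}{16}\Big(1-8\sqrt{p/k}\,\Big).
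  \]
  The better of the two groups has the required properties.
\end{proof}

In these groups the series $1\leq W\leq N\leq G$ has abelian factors.
Moreover, $(\tau-1)^q$ annihilates $V$ and $W$, so $W\leq Z_q(G)$ and
$G/W$ has class at most $q$. This justifies Remark \ref{rem:borders}.

We turn to the upper bounds. The plan is to pass to a normal subgroup
of class at most $2$, lowering the class one step at a time. Each step
relies on two lemmas of linear algebra. The first one adapts the
argument by which Duflo and Vergne \cite{duflo-vergne} proved that
generic coadjoint stabilisers are abelian. Commutators are
left-normed.

\begin{lem}\label{lem:lie}
  Let $L=\bigoplus_{i\geq1}L_i$ be a finite dimensional graded Lie
  algebra over $\FF p$. Let $c\geq2$, and assume that
  $\dim L_{c-1}\leq k<p^f$ for some positive integers $k,f$. Then
  $L_1$ has a subspace $K$ of codimension at most $fk$ such that
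  $[x_1,\ldots,x_c]=0$ for all $x_1,\ldots,x_c\in K$.
\end{lem}
\begin{proof}
  Let $F=\FF{p^f}$ and $\bar L=L\otimes F$. For $\xi\in\bar L_c^*$
  define $T_\xi:\bar L_1\to\bar L_{c-1}^*$ by
  $(T_\xi x)(y)=\xi([y,x])$. Fix $\xi$ for which the rank $\rho$ of
  $T_\xi$ is maximal, and let $\bar K=\ker T_\xi$. We claim that
  \begin{equation}\label{eq:generic}
    T_\eta(\bar K)\leq\im T_\xi\quad\textrm{for all }\eta\in\bar L_c^*.
  \end{equation}
  Suppose that $x\in\bar K$ and $T_\eta x\notin\im T_\xi$. Then
  $\rho<k$. Choose $u_1,\ldots,u_\rho$ whose images form a basis of
  $\im T_\xi$. The vectors
  \[
    T_{\xi+\lambda\eta}u_1,\ \ldots,\ T_{\xi+\lambda\eta}u_\rho,\ T_\eta x
  \]
  are independent for $\lambda=0$, so one of their maximal minors is a
  non-zero polynomial in $\lambda$ of degree at most $\rho<|F|-1$.
  Hence they are independent for some $\lambda\neq0$ in $F$. But
  $T_{\xi+\lambda\eta}x=\lambda T_\eta x$, so $T_{\xi+\lambda\eta}$ has
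  rank greater than $\rho$. This contradiction proves
  \eqref{eq:generic}.

  Now let $x_1,\ldots,x_c\in\bar K$, let $y=[x_1,\ldots,x_{c-1}]$ and
  let $\eta\in\bar L_c^*$. By \eqref{eq:generic} there is a
  $z\in\bar L_1$ with $\eta([y,x_c])=\xi([y,z])$. By the Jacobi
  identity, $[y,z]$ is a linear combination of commutators
  $[z,x_{i_1},\ldots,x_{i_{c-1}}]$. These lie in
  $[\bar L_{c-1},\bar K]$, on which $\xi$ vanishes. Thus
  $\eta([y,x_c])=0$ for every $\eta$, that is, $[x_1,\ldots,x_c]=0$.
  Finally, $K=L_1\cap\bar K$ has codimension at most $f\rho\leq fk$ in
  $L_1$.
\end{proof}

The second lemma makes such a subspace invariant. It is an elementary
case of Kempf's theory of optimal flags \cite{kempf}. Derksen
\cite{derksen} and Kazhdan and Polishchuk \cite{kazhdan-polishchuk}
have used that theory in a similar way.

\begin{lem}\label{lem:invariant}
  Let a group $G$ act linearly on finite dimensional $\FF p$-spaces
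  $V$ and $W$, and let $\omega:V^c\to W$ be a $G$-equivariant
  multilinear map. If $\omega$ vanishes on $K^c$ for a subspace $K$ of
  codimension at most $r$, then it vanishes on $K_0^c$ for a
  $G$-invariant subspace $K_0$ of codimension at most $cr$.
\end{lem}
\begin{proof}
  A basis $e_1,\ldots,e_n$ of $V$ and numbers
  $\mu_1,\ldots,\mu_n\in[0,1]$ define a function
  \[
    \mu\Big(\sum a_ie_i\Big)=\max\{\mu_i\,|\,a_i\neq0\},\qquad\mu(0)=0,
  \]
  which we call a \emph{weighting}. The sets
  $V_t=\{x\,|\,\mu(x)\leq t\}$ for $t\geq0$ form a chain of subspaces.
  Any basis which contains a basis of each $V_t$ defines $\mu$ in the
  same manner, with the same multiset of numbers $\mu_i$. Two chains
  of subspaces always admit a common basis of this kind, so any two
  weightings can be defined by the same basis.

  Call $\mu$ \emph{admissible} if $\sum\mu_i\leq r$ and
  \[
    \omega(x_1,\ldots,x_c)\neq0\quad\textrm{implies}\quad
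    \mu(x_1)+\ldots+\mu(x_c)\geq1.
  \]
  By multilinearity it suffices to check this implication on the
  vectors of a defining basis. So, for a fixed basis, the admissible
  tuples $(\mu_i)$ form a compact convex set. The weighting which is
  $0$ on $K$ and $1$ elsewhere is admissible, and there are finitely
  many bases. Hence some admissible $\mu$ minimises $\sum\mu_i^2$.

  This $\mu$ is unique. Indeed, given two different minimisers, we
  could average their tuples in a common basis and get a smaller
  value. Since $G$ permutes the admissible weightings and preserves
  $\sum\mu_i^2$, it fixes $\mu$. So $K_0=\{x\,|\,\mu(x)<1/c\}$ is an
  invariant subspace, and $\omega$ vanishes on $K_0^c$. Its
  codimension is the number of indices with $\mu_i\geq1/c$, which is
  at most $cr$.
\end{proof}

\begin{lem}\label{lem:step}
  Let $G$ be a $p$-group with $nr(G)\leq k$, where $k\geq 2$, and let
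  $f=\lceil\log_2(k+1)\rceil$. Let $H\nor G$ have class at most $c$,
  where $c\geq3$. Then $H$ contains a subgroup $H_1\nor G$ with
  $\ell(H:H_1)\leq cfk$ and $\gamma_c(H_1)\leq\Phi(\gamma_c(H))$.
\end{lem}
\begin{proof}
  Let $L$ be the graded Lie algebra with
  $L_i=(\gamma_i(H)/\gamma_{i+1}(H))\otimes\FF p$, on which $G$ acts
  by conjugation. Here $L_1=H/\Phi(H)$ and
  $L_c=\gamma_c(H)/\Phi(\gamma_c(H))$. Since $2(c-1)>c$, the normal
  subgroup $\gamma_{c-1}(H)$ of $G$ is abelian, so
  $\dim L_{c-1}\leq k$. By Lemmas \ref{lem:lie} and
  \ref{lem:invariant}, the commutator map $L_1^c\to L_c$ vanishes on
  a $G$-invariant subspace of $L_1$ of codimension at most $cfk$. Let
  $H_1$ be the preimage of this subspace in $H$.
\end{proof}

For an abelian $p$-group $M$ we use the notation
\[
  \Omega_a(M)=\{x\in M\,|\,x^{p^a}=1\},\qquad
  \mho_a(M)=\{x^{p^a}\,|\,x\in M\}.
\]
We need two standard facts. First, let $N$ be a normal subgroup of a
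$p$-group $G$, and let $M$ be maximal among the abelian normal
subgroups of $G$ contained in $N$. Then $C_N(M)=M$, since otherwise
$C_N(M)/M$ would meet the centre of $G/M$ non-trivially. Second, by
the theorem of Chermak and Delgado \cite{chermak-delgado} (see
\cite[Theorem 1.41]{isaacs}), every group $P$ has a characteristic
abelian subgroup $A$ with $|P:A|\leq|P:B|^2$ for all abelian
$B\leq P$. For $p$-groups this reads
\begin{equation}\label{eq:CD}
  2\ell(B)\leq\ell(P)+\ell(A).
\end{equation}

\begin{lem}\label{lem:class2}
  Let $G$ be a $p$-group with $nr(G)\leq k$, where $k\geq2$, and let
  $M$ be a maximal abelian normal subgroup of $G$. Put
  $t=\lceil k^{1/4}\rceil$, and let $1\leq a\leq t$ be such that
  $\ell(\Omega_a(M))\leq2k$. Then $C=C_G(\mho_a(M))$ contains a
  subgroup $N\nor G$ of class at most $2$ with
  $\ell(C:N)=O(k^{7/4}\log k)$.
\end{lem}
\begin{proof}
  For $x\in M$ and $g\in C$ we have $[x,g]^{p^a}=[x^{p^a},g]=1$, so
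  $[M,C]\leq\Omega_a(M)$. Choose normal subgroups
  \[
    1=M_0\leq M_1\leq\ldots\leq M_t=\Omega_a(M)\leq M_{t+1}=M
  \]
  of $G$ such that $j_i=\ell(M_i:M_{i-1})\leq\lceil2k/t\rceil$ for
  $1\leq i\leq t$. Let $H\nor G$ consist of the elements of $C$ which
  act trivially on all $t+1$ factors. A $p$-group of automorphisms of
  a group of order $p^j$ has order at most $p^{j(j-1)/2}$, so
  \[
    \ell(C:H)\leq\sum_{i=1}^t\frac{j_i(j_i-1)}2\leq\frac{2k^2}t
    \leq 2k^{7/4}.
  \]
  As $H$ stabilises a normal series of $M$ with $t+1$ factors, we have
  $\gamma_{t+1}(H)\leq C_G(M)=M$, and hence $\gamma_{2t+2}(H)=1$.

  An element $g\in H$ acts on $M$ as $1+y$, where $y\in\End(M)$
  satisfies $p^ty=0$ and $y^{t+1}=0$. Since $p^t$ divides
  $\binom{p^{2t}}i$ for $1\leq i\leq t$, we get
  $g^{p^{2t}}\in C_G(M)=M$. Thus $g^{p^{3t}}$ lies in $\mho_a(M)$, and
  so it is central in $H$. If a subgroup $H_0\leq H$ has class at most
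  $c$, where $c\geq2$, then commutators of weight $c$ in $H_0$ are
  central and multiplicative in each variable. It follows that the
  exponent of $\gamma_c(H_0)$ divides $p^{3t}$.

  Consequently, if such an $H_0$ is normal in $G$ and $c\geq3$, then
  $3t$ applications of Lemma \ref{lem:step} lead from $H_0$ to a
  normal subgroup of $G$ of class at most $c-1$. Starting from $H$, we
  do this for $c=2t+1,2t,\ldots,3$. We arrive at a subgroup $N\nor G$
  of class at most $2$ with
  \[
    \ell(H:N)\leq\sum_{c=3}^{2t+1}3t\cdot cfk=O(t^3k\log k)
    =O(k^{7/4}\log k).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
  Let $M$ be a maximal abelian normal subgroup of $G$, and let
  $t=\lceil k^{1/4}\rceil$. Since $\ell(M)\leq k$, the group
  $\mho_t(M)$ is generated by at most $k/t$ elements, each of which
  has at most $p^k$ conjugates in $G$. So
  $\ell(G:C_G(\mho_t(M)))\leq k^2/t$. Lemma \ref{lem:class2} with
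  $a=t$ now gives a subgroup $N\nor G$ of class at most $2$ with
  $\ell(G:N)=O(k^{7/4}\log k)$.

  Let $E$ be maximal among the abelian normal subgroups of $G$
  contained in $N$. Then $N'\leq Z(N)\leq E=C_N(E)$, so commutation
  embeds $N/E$ into $\Hom(E/Z(N),Z(N))$. Hence
  \[
    \ell(N)\leq\ell(E)+\ell(E:Z(N))\cdot\ell(Z(N))\leq k+\tfrac14k^2,
  \]
  which proves (1). Part (2) follows by applying \eqref{eq:CD} to
  $P=G$.
\end{proof}

Under the hypothesis of Theorem \ref{thm:rank} there is no bound on
the exponent of $M$, so the first step of this proof needs a
substitute. The first half of the next proof is a version of
Thompson's replacement argument \cite{thompson}; compare also
\cite[Theorem 1.13]{hpps}.

\begin{lem}\label{lem:replacement}
  Let an elementary abelian $p$-group $B$ act on an abelian $p$-group
  $M$ with $d(M)\leq k$. Then $\ell(B:C_B(\mho_2(M)))\leq3k$.
\end{lem}
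\begin{proof}
  We write $M$ additively and put $X=\Omega_3(M)$. Among the subgroups
  $D\leq B$ for which $|D|\cdot|C_X(D)|$ is maximal, choose a minimal
  one. Then $|D|\cdot|X|\geq|B|$, so $\ell(B:D)\leq3k$. We show that
  $D$ centralises $\mho_2(M)$.

  Fix $x\in X$. Let $Y$ be generated by $C_X(D)$ and the elements
  $(u-1)x$ with $u\in D$, and let $D_1=C_D(Y)$. Suppose that
  $g,g'\in D$ satisfy $(g-1)x\equiv(g'-1)x$ modulo $C_X(D)$. Then
  $(g^{-1}g'-1)x\in C_X(D)$, so
  \[
    (g^{-1}g'-1)(u-1)x=(u-1)(g^{-1}g'-1)x=0\quad\textrm{for all }u\in D,
  \]
  that is, $g^{-1}g'\in D_1$. Therefore
  $|D:D_1|\leq|Y:C_X(D)|\leq|C_X(D_1):C_X(D)|$, and the choice of $D$
  forces $D_1=D$. As $x$ was arbitrary, $(g-1)^2X=0$ for all $g\in D$.

  Let $g\in D$, and let $y$ be the nilpotent endomorphism $g-1$ of
  $M$. Expanding $(1+y)^p=1$ we get $py=\varepsilon y^p$ for a unit
  $\varepsilon$ of the ring $\ZZ[y]\leq\End(M)$. Hence
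  $p^2y=\varepsilon^2y^{2p-1}\in y^3\ZZ[y]$. Suppose that some
  $z\in yM$ has order $p^j$ with $j\geq3$. Then $p^{j-3}z\in X$, and
  \[
    p^{j-1}z=p^{j-3}(p^2z)\in\ZZ[y]\,y^2(p^{j-3}z)=0,
  \]
  a contradiction. So $p^2y=0$, which means that $g$ centralises
  $\mho_2(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
  Let $B\leq G$ be elementary abelian of rank $r(G)$, and let $M$ be a
  maximal abelian normal subgroup of $G$. Since
  $\ell(\Omega_2(M))\leq2k$ and $\lceil k^{1/4}\rceil\geq2$, Lemma
  \ref{lem:class2} applies with $a=2$. Let $N$ be the resulting
  subgroup, and put $B_1=B\cap N$. By Lemmas \ref{lem:class2} and
  \ref{lem:replacement} we have $\ell(B:B_1)=O(k^{7/4}\log k)$, so it
  remains to bound $\ell(B_1)$.

  Let $P\leq N$ be the normal closure of $B_1$ in $G$. It has class at
  most $2$ and is generated by elements of order $p$, so $P'$ and
  $P/P'$ are elementary abelian. Let $E$ be maximal among the
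  elementary abelian normal subgroups of $G$ with $P'\leq E\leq P$,
  and let $C=C_P(E)$. Then $\ell(E)\leq k$, and $P/C$ embeds into
  $\Hom(E/P',P')$. Hence $\ell(P:C)\leq k^2/4$.

  Consider the $G$-equivariant map $\pi:C/E\to P'$ given by
  $xE\mapsto x^p$. By the maximality of $E$, no non-trivial element of
  $\pi^{-1}(1)$ is fixed by $G$. Thus $|\pi^{-1}(1)|\equiv1\pmod p$.
  If $p$ is odd, then $P$ has exponent at most $p$, and it follows
  that $C=E$. If $p=2$, then $\pi$ is given by $\ell(P')\leq k$
  quadratic forms on the vector space $C/E$. They have an odd number
  of common zeros, so $\ell(C:E)\leq2k$ by the Chevalley--Warning
  theorem. (This is the estimate behind the argument of Sambale used
  in \cite[Section 2]{hpps}.) In both cases
  $\ell(P)\leq\frac14k^2+3k$.

  A characteristic abelian subgroup of $P$ is normal in $G$ and has
  exponent at most $p^2$, so its order is at most $p^{2k}$. Now
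  \eqref{eq:CD} gives $2\ell(B_1)\leq\frac14k^2+5k$, and the theorem
  follows.
\end{proof}

%=====================================================================
\section{Related problems}\label{sec:related}
Our results leave a factor of $2$ undetermined.

\begin{que}
  For a fixed prime $p$, let $f_p(k)$ be the largest rank of a
  $p$-group of normal rank at most $k$. Does $f_p(k)/k^2$ tend to
  $1/16$?
\end{que}

Inequality \eqref{eq:CD} is not responsible for this gap. For $p$
fixed and $k\to\infty$, the second family of groups in the proof of
Theorem \ref{thm:main} has abelian subgroups of order
$|G|^{1/2-o(1)}$, while its abelian normal subgroups have order
$|G|^{o(1)}$. The gap comes from groups of class $2$. An alternating
map $V\times V\to W$ always has an isotropic subspace of dimension at
least $\dim V/(\dim W+1)$, whereas Ol'shanskii's counting only
excludes subspaces of about twice this dimension. The same factor
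separates Theorem \ref{thm:order}(1) from his examples.

One may also ask where the quadratic behaviour begins. We have
$f_p(k)=k$ for $k<p/2$, and $f_p(k)\geq k^2/96$ for $k\geq6p$.

\begin{que}
  Is $f_p(k)=O(k)$ in the range $k<p$?
\end{que}

Finally, we return to abelian sections. The proof of Theorem
\ref{thm:section} uses the sets of Behrend \cite{behrend}, in the way
Ruzsa and Szemer\'edi \cite{ruzsa-szemeredi} used them to construct
graphs.

\begin{proof}[Proof of Theorem \ref{thm:section}]
  Let $e=p^{j-1}$ and $m=\lfloor n/(e+1)^2\rfloor$. We need a large
  set $D\subseteq\{1,\ldots,m\}$ such that
  \begin{equation}\label{eq:behrend}
    d_1+\ldots+d_e=ed\ \textrm{ with }d,d_1,\ldots,d_e\in D
    \quad\textrm{implies}\quad d_1=\ldots=d_e=d.
  \end{equation}
  Following Behrend, put $\nu=\lceil\sqrt{\log m}\,\rceil$ and
  $b=\lfloor m^{1/\nu}/e\rfloor$. Let $D$ consist of those numbers
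  $1+\sum_{i=0}^{\nu-1}a_i(eb)^i$ with $0\leq a_i<b$ for which
  $\sum a_i^2$ takes its most frequent value. No carries occur when
  $e$ such digit vectors are added, so \eqref{eq:behrend} follows from
  the strict convexity of the Euclidean ball. Moreover,
  $|D|\geq b^\nu/(\nu b^2)\geq m\exp(-C_1\sqrt{\log m})$ for large
  $m$, where $C_1$ depends only on $e$.

  Consider the directed graph with vertices $(i,u)$, where
  $0\leq i\leq e$ and $1\leq u\leq(e+1)m$, in which there is an edge
  from $(i,u)$ to $(i+1,u')$ if $u'-u\in D$. It has at most $n$
  vertices. Each of the $l=m|D|$ pairs
  $\alpha=(u,d)\in\{1,\ldots,m\}\times D$ defines a path $P_\alpha$
  with vertices $(i,u+id)$, $0\leq i\leq e$. No edge lies on two of
  these paths. Furthermore, a directed path between two vertices of
  $P_\alpha$ is a part of $P_\alpha$. To see this, apply
  \eqref{eq:behrend} to its steps, padded with copies of $d$.

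  Index the rows and columns of matrices over $\FF p$ by the vertices.
  Let $\mathcal R$ be the algebra of those matrices whose $(v,v')$
  entry is zero unless there is a directed path, possibly of length
  $0$, from $v$ to $v'$. By the previous paragraph, taking the
  submatrix indexed by the vertices of $P_\alpha$ is an algebra
  homomorphism $\theta_\alpha$ on $\mathcal R$. Let
  $x_\alpha\in\mathcal R$ have entry $1$ at each edge of $P_\alpha$
  and $0$ elsewhere. Then $\theta_\alpha(x_{\alpha'})=0$ for
  $\alpha'\neq\alpha$, while $\theta_\alpha(x_\alpha)$ is a nilpotent
  Jordan block $J$ of size $p^{j-1}+1$. So $1+J$ has order $p^j$. The
  matrices $1+x_\alpha$ generate a unitriangular group, and the
  homomorphisms $\theta_\alpha$ together map this group onto
  $\langle1+J\rangle^l\simeq(C_{p^j})^l$.
\end{proof}

\begin{rem}
  The same matrices, taken over any field, give a negative answer to
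  \cite[Question 3.5]{hpps}. Let $\A$ be the nilpotent algebra
  generated by the $x_\alpha$, and let $\B\leq\A$ be a subalgebra with
  $\B^2\leq[\A,\A]$. For $x\in\B$, the matrix $\theta_\alpha(x)$ is a
  polynomial in $J$ without constant term, and its square is zero. As
  $J^2\neq0$, its linear term vanishes. These are $l$ independent
  conditions on $\A$, so the codimension of $\B$ is at least
  $n^{2-o(1)}$, and in particular it is not $O(n)$.
\end{rem}

By \cite{macwilliams} and \cite[Theorem 1.4]{hpps}, the number $l$ in
Theorem \ref{thm:section} cannot exceed $n^2/4$. The analogy with the
theorem of Ruzsa and Szemer\'edi suggests our last problem.

\begin{que}
  Fix $p$, and suppose that a $p$-subgroup of $GL(n,p)$ maps onto
  $(C_{p^2})^l$. Is it true that $l=o(n^2)$?
\end{que}

%=====================================================================
\end{document}
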